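\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}

\newcommand{\ar}{\leftarrow}
\newcommand{\no}{\mathit{not}\ }
\newcommand{\body}{\mathit{Body}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\title{Tight Programs of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Completion describes the stable models of tight programs, and every finite
ground program can be made tight by adding auxiliary atoms. For a program of
size~$m$ with $n$ recursive atoms, the best known general bound on the size
of the result is $O(m\log n)$. We show that the logarithmic factor can be
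removed for two large classes of programs. Size $O(m+n^{1+\eps})$ is
sufficient if rule bodies have bounded length, and size $O(m)$ is sufficient
if the dependency graph is planar or excludes a fixed minor. Without any
restriction we obtain the bound $O(m\sqrt{\log n}+n^{1+\eps})$. The first of
these translations works rule by rule. We prove that the optimal cost of
such translations is $\Theta(m\log n/\log(m/n))$ when
$n\log^2n\le m\le n^2/2$, and $\Theta(m\log n)$ when $m=\Theta(n)$.
\end{abstract}

\section{Introduction}

The completion of a logic program \citep{cla78} is a formula of classical
logic which says that an atom is true just when the body of one of its rules
is true. The completion of the program
\[
p\ar q,\qquad q\ar p,
\]
for instance, is equivalent to $p\leftrightarrow q$. This formula has two
models, and only the empty one is stable. In the other model, $p$ and~$q$
justify each other.

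Circular justifications cannot arise in a \emph{tight} program, and the
stable models of such a program are the models of its completion
\citep{fag94}. \citet{flt24} extended this theorem, for programs with
arithmetic, input and auxiliary predicates, to \emph{locally tight}
programs, in which there are no infinite chains of dependencies between
ground atoms. Theorems of this kind allow us to reason about answer set
programs using satisfiability solvers and first-order provers.

They do not cover one of the most common uses of recursion. Our running
example is the program
\begin{align}
\{\mathit{in}(X,Y)\}&\ar \mathit{edge}(X,Y),\label{r1}\\
\mathit{reach}(0)&\ar{},\label{r2}\\
\mathit{reach}(Y)&\ar \mathit{reach}(X)\land\mathit{in}(X,Y),\label{r3}\\
&\ar \mathit{vertex}(X)\land\no\mathit{reach}(X).\label{r4}
\end{align}
It selects a set of edges through which all vertices can be reached from
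vertex~0. Because of rule~(\ref{r3}) it is not locally tight, and its
completion accepts selections that contain an unreachable cycle.

To apply completion to such a program, we must first turn it into a tight
one. How much does that cost? If new atoms are not allowed, polynomial size
is impossible under a standard assumption of complexity theory
\citep{lif06}. With new atoms, one can record the order in which atoms are
derived. Early constructions of this kind \citep{wal93,ben94,lin03} and
ordered completion \citep{asu12,heu25} lead to ground programs or formulas
of at least quadratic size in the worst case. \citet{jan04,jan06} wrote the
derivation levels in binary and obtained size $O(m\log n)$, where $m$ is the
size of the ground program and $n$ is the number of its recursive atoms; see
also \citet{jan11}. As far as we know, this is still the best general bound.
Linear size has been achieved by enriching the target language with
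difference constraints \citep{nie08} or acyclicity constraints
\citep{geb14}. Other translations take advantage of dependency graphs of
small width \citep{hec22,ran22}.

In Janhunen's translation every rule pays for comparing two numbers of
length $\log n$. In this article we show that this payment can often be
avoided.
\begin{itemize}
\item If rule bodies have bounded length, as in the groundings of any fixed
program in the language of \citet{flt24}, then size $O(m+n^{1+\eps})$ is
sufficient for every $\eps>0$ (Theorem~\ref{thm1}). Thus the size is linear
whenever there are polynomially more rules than recursive atoms. For program
(\ref{r1})--(\ref{r4}) on the complete graph with $N$ vertices, it is
$O(N^2)$.
\item This translation is optimal among those that process a program rule by
rule. For programs with $O(n)$ rules, such translations cannot avoid the
factor $\log n$ (Theorem~\ref{thm2}).
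\item With bodies of arbitrary length, size $O(m\sqrt{\log n}+n^{1+\eps})$
is sufficient (Theorem~\ref{thm3}).
\item If the dependency graph has small separators, for instance if it is
planar, then size $O(m)$ is sufficient (Theorem~\ref{thm4}).
\end{itemize}
The same upper bounds hold for translations into clausal form. We do not
settle whether \emph{every} program has a tight representation of linear
size: for sparse programs without small separators, $O(m\log n)$ remains the
best bound.

Section~\ref{sec:background} reviews programs and circuits. The theorems are
stated in Sections~\ref{sec:pointer}--\ref{sec:graph}. All upper bounds rest
on a Main Lemma, which is stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:mainproof}. Sections~\ref{sec:p1}--\ref{sec:p4} contain the
proofs of the theorems.

\section{Background}\label{sec:background}

\subsection{Programs}

Outside of examples, programs are finite and ground. \emph{Literals} have
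the forms $a$, $\no a$ and $\no\no a$, where $a$ is an atom. A
\emph{program} is a finite set of \emph{basic rules} $a\ar\body$,
\emph{choice rules} $\{a\}\ar\body$ and \emph{constraints} $\ar\body$, where
$\body$ is a conjunction of literals. In the first two cases, $a$ is the
\emph{head atom}. Atoms that occur in $\body$ without \emph{not} are the
\emph{premises} of the rule. We identify an atom~$a$ with the fact $a\ar$.
The \emph{size} $\|\Pi\|$ of a program~$\Pi$ is the number of its rules plus
the total number of literals in their bodies.

The \emph{dependency graph} of~$\Pi$ has an edge from the head atom of every
rule to each of its premises. An atom is \emph{recursive} if it lies on a
cycle of this graph, and $\Pi$ is \emph{tight} if it has no recursive atoms.
Distinct ground atoms are treated here as distinct propositional symbols, so
that tightness and local tightness amount to the same thing.

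A set~$M$ of atoms is a \emph{model} of~$\Pi$ if it satisfies the basic
rules and constraints of~$\Pi$ as formulas of classical logic. A rule
\emph{supports} an atom $a\in M$ in~$M$ if $a$ is its head atom and $M$
satisfies its body. A model is \emph{supported} if each of its members is
supported by a rule. The supported models are the models of the completion.
We use the following characterization of stable models \citep{fag94,erd03}.

\begin{proposition}\label{fages}
A model~$M$ of~$\Pi$ is stable iff one can choose, for every $a\in M$, a
rule of~$\Pi$ supporting~$a$ in~$M$, so that the chosen rules form a tight
program. In particular, the stable models of a tight program are its
supported models.
\end{proposition}

\subsection{Representing one program by another}

Let $A$ be a finite set of atoms that includes all atoms of~$\Pi$; by
default it contains no others. A program~$\Pi'$ \emph{represents}~$\Pi$
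over~$A$ if, for every $\I\subseteq A$, the stable models of $\Pi\cup\I$ are
exactly the sets $M\cap A$, where $M$ is a stable model of $\Pi'\cup\I$. In
the terminology of \citet{flt24}, the two programs then have the same
io-models for all inputs, the new atoms being private.

The completion of a program can be converted into a set of clauses of linear
size by introducing a name for each body \citep{tse68}. So a tight
representation of size~$s$ gives a set of clauses of size $O(s)$ whose
models, restricted to~$A$, are the stable models of~$\Pi$.

\subsection{Circuits}

A \emph{circuit} consists of input nodes, constants, and gates $\land$,
$\lor$, $\neg$ with at most two arguments. One node is designated as
accepting. A \emph{run} is the set of nodes that are true under an input
assignment that makes the accepting node true. The size $|C|$ of a
circuit~$C$ is the number of its nodes.

We view the nodes of~$C$ as new atoms. The program $[C]$ consists of a
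choice rule $\{x\}\ar$ for each input~$x$, the obvious basic rules defining
the other nodes, and the constraint $\ar\no z$, where $z$ is the accepting
node. It is tight, its size is $O(|C|)$, and its supported models are the
runs of~$C$.

Two $w$-bit numbers can be compared using $O(w)$ gates. A \emph{decoder}
with $O(2^w)$ gates turns a $w$-bit number~$x$ into $2^w$ nodes, one for
each condition $x=c$. We also need the following well-known use of
permutation networks, which is the basis of quasilinear simulations of
random access memory \citep{gur89,ben13}. All logarithms are binary.

\begin{proposition}\label{sort}
Let $(x_1,y_1),\dots,(x_s,y_s)$ be pairs of $w$-bit numbers. For each of the
conditions
\begin{itemize}
\item[(a)] for all $i,j$, if $x_i=x_j$ then $y_i=y_j$,
\item[(b)] for all $i,j$, if $y_i<y_j$ then $x_i<x_j$,
\end{itemize}
there is a circuit of size $O(sw\log 2s)$, with these numbers among its
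inputs, such that the remaining inputs can be chosen to give a run iff the
condition holds.
\end{proposition}

\begin{proof}
By repeating a pair we can assume that $s$ is a power of~2. There is a
network of $O(s\log 2s)$ two-way switches that can realize every permutation
of $s$ items \citep{ben64,wak68}. Pass the pairs through it, with the switch
settings as additional inputs. For~(a), test that any two consecutive
outputs $(x,y)$, $(x',y')$ are equal or satisfy $x<x'$. For~(b), test in
addition that $y\le y'$. Passing the test implies the condition. If the
condition holds, then sorting the pairs by their first members passes the
test.
\end{proof}

\section{The pointer translation}\label{sec:pointer}

We begin with the running example, for the complete graph on
$\{0,\dots,N-1\}$. Rule~(\ref{r3}) has $N^2$ instances, but only $N$ of them
are needed to justify a stable model. Let $\beta$ be a power of~2 between
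$\sqrt N$ and $2\sqrt N$, and replace rule~(\ref{r3}) by
\begin{align*}
\mathit{reach}(Y)&\ar\no\no\mathit{reach}(X)\land\mathit{in}(X,Y)\land
  \mathit{high}(Y,X/\beta)\land\mathit{low}(Y,X\backslash\beta),\\
&\ar\mathit{reach}(X)\land\mathit{in}(X,Y)\land\no\mathit{reach}(Y).
\end{align*}
Here $/$ and $\backslash$ are integer division and remainder. The atoms
$\mathit{high}(Y,\cdot)$ and $\mathit{low}(Y,\cdot)$ spell the two digits of
a pointer from~$Y$ to the vertex that justifies it. They are defined by a
separate tight program, which guesses the pointers and checks that they do
not form a cycle. That program does not look at the edges, and its size is
only $O(N^{3/2})$.

In general, a recursive atom needs one pointer for each recursive premise of
its supporting rule. For a recursive atom~$h$, let $\ell_h$ be the largest
number of recursive premises in a rule with the head atom~$h$. The
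\emph{breadth} of the program is the sum of the numbers~$\ell_h$. If there
are $n$ recursive atoms then the breadth~$q$ satisfies $n\le q\le n^2$. If
no body has more than $\ell$ literals then $q\le\ell n$. We always assume
that $n\ge2$.

The next theorem is proved in Section~\ref{sec:p1}. The parameter~$k$ is the
number of digits in a pointer.

\begin{theorem}\label{thm1}
For every $k\ge1$, a program of size~$m$ and breadth~$q$ with $n$ recursive
atoms can be transformed, in polynomial time, into a tight program of size
\[
O\bigl(km+q\,(k\,n^{1/k}+\log^2n)\bigr)
\]
that represents it. In particular, for every fixed $\eps>0$, size
$O(m+q^{1+\eps})$ is sufficient.
\end{theorem}

Consider, for instance, the groundings of a fixed program over a domain of
$N$ constants. If its rules have at most $v$ variables and its recursive
predicates have fewer than $v$ arguments, then $m=O(N^v)$ and
$q=O(N^{v-1})$. The theorem gives a tight program, and a set of clauses, of
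size $O(N^v)$. For the usual definition of transitive closure this is
$O(N^3)$.

The use of digits is related to the product encoding of cardinality
constraints \citep{che10} and to schemes for storing a sparse set so that
membership can be tested by reading few bits \citep{buh02}.

\section{Modular translations}\label{sec:modular}

In the example above, each rule is translated without looking at the others.
Can a translation with this property do better?

Let $\mathcal R$ be a finite set of rules over a set~$A$ of atoms. A
\emph{modular translation} for~$\mathcal R$ consists of a program~$\Pi_0$
and a program $T(\rho)$ for every $\rho\in\mathcal R$. The members of~$A$
and the atoms of~$\Pi_0$ are called \emph{shared}. We require that
\begin{itemize}
\item an atom of $T(\rho)$ that is not shared occur in no $T(\rho')$ with
$\rho'\ne\rho$, and
\item for every $\Pi\subseteq\mathcal R$, the program
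$\Pi_0\cup\bigcup_{\rho\in\Pi}T(\rho)$ be tight and represent~$\Pi$
over~$A$.
\end{itemize}
The \emph{cost} of the translation on~$\Pi$ is
$\|\Pi_0\|+\sum_{\rho\in\Pi}\|T(\rho)\|$.

Nothing is assumed about the meaning of the new atoms, and $T(\rho)$ may
contain rules with shared atoms in the head. Binary level numbering in its
basic form is a modular translation: $\Pi_0$ guesses the levels, and
$T(\rho)$ compares them.

Fix $\ell\ge1$, and let $\mathcal R$ be the set of rules over $n$ atoms with
at most $\ell$ literals in the body. Let $c(n,m)$ be the least~$c$ such that
some modular translation for~$\mathcal R$ has cost at most~$c$ on all
programs with $m$ rules. The translation may be chosen separately for each
$n$ and~$m$. The next theorem is proved in Section~\ref{sec:p2}.

\begin{theorem}\label{thm2}
If $n\le m\le n^2/2$ then
\[
c(n,m)=\Omega\left(\frac{m\log n}{\log(2m/n)}\right).
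\]
This bound is attained, up to a constant factor, if $m\ge n\log^2n$ or
$m=O(n)$.
\end{theorem}

Thus linear cost is possible for modular translations exactly when
$m\ge n^{1+\Omega(1)}$. In the range of~$m$ not covered by the second
assertion, binary level numbering is optimal up to a factor of
$O(\log\log n)$.

\section{Translations that use the dependency graph}\label{sec:graph}

Theorem~\ref{thm1} does not help when the breadth is close to the size. That
happens if there are few rules with very long bodies, such as the rules
saying that a vertex is safe if all its predecessors are safe. Then the
supporting rules can make up most of the program, and we cannot afford a
pointer for every premise. The logarithmic factor can still be reduced if we
give up modularity.

\begin{theorem}\label{thm3}
Fix $\eps>0$. Every program of size~$m$ with $n$ recursive atoms is
represented by a tight program of size
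\[
O\bigl(m\sqrt{\log n}+n^{1+\eps}\bigr).
\]
There is a randomized polynomial time algorithm that, with probability at
least $0.9$, finds a tight representation of size
$O(m\log^{2/3}n+n^{1+\eps})$.
\end{theorem}

The first assertion is an existence statement; we do not know how to achieve
that bound in polynomial time. The proof is given in Section~\ref{sec:p3}.

The other case in which Theorem~\ref{thm1} does not help is that of sparse
programs. A class of undirected graphs has \emph{small separators} if it is
closed under subgraphs and there are constants $c$ and $\alpha<1$ with the
following property. The vertices of any $N$-vertex member can be partitioned
into sets $U_1$, $U_2$, $S$ such that $|U_1|,|U_2|\le2N/3$,
$|S|\le cN^\alpha$, and no edge joins $U_1$ to~$U_2$. Planar graphs have
small separators \citep{lip79}, and so do the graphs that exclude a fixed
minor \citep{alo90}. In both cases the partition can be found in polynomial
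time.

\begin{theorem}\label{thm4}
Fix a class of graphs with small separators. If the undirected graph formed
by the dependencies between distinct recursive atoms of~$\Pi$ belongs to
this class, then $\Pi$ is represented by a tight program of size
$O(\|\Pi\|)$. It can be constructed in polynomial time if separators can be
found in polynomial time.
\end{theorem}

For example, program (\ref{r1})--(\ref{r4}) has a tight representation of
linear size on every planar graph. The proof is given in
Section~\ref{sec:p4}.

\section{Main lemma}\label{sec:main}

The Main Lemma reduces the construction of tight representations to the
construction of circuits.

Let $\Pi$ be a program over~$A$, and let $R$ be a subset of~$A$ that
contains all recursive atoms. A \emph{selection} is a set of rules of~$\Pi$
whose head atoms are pairwise distinct members of~$R$. A \emph{guard system}
consists of a circuit~$C$ and, for every rule~$\rho$ with the head atom
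in~$R$, a conjunction $g(\rho)$ of nodes of~$C$, called the \emph{guard}
of~$\rho$. We require two properties.
\begin{description}
\item[Soundness.] If a run satisfies the guards of all rules in a selection,
then this selection is tight.
\item[Completeness.] For every tight selection, some run satisfies the
guards of all its rules.
\end{description}

The program $\Pi^g$ is obtained from $\Pi\cup[C]$ by changing every
rule~$\rho$ of~$\Pi$ whose head atom~$h$ belongs to~$R$. We put $\no\no$ in
front of each premise that belongs to~$R$, and append $g(\rho)$ to the body.
If $\rho$ is a basic rule $h\ar\body$, we also add the constraint
\begin{equation}\label{closure}
\ar\body\land\no h.
\end{equation}

\begin{mainlemma}
For any guard system, $\Pi^g$ is tight and represents~$\Pi$ over~$A$. Its
size is $O(\|\Pi\|+|C|+\sum_\rho|g(\rho)|)$, where $|g(\rho)|$ is the number
of conjunctive terms of $g(\rho)$.
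\end{mainlemma}

For instance, let $C$ have a number $r(h)$ as input for every $h\in R$, and
let $g(\rho)$ test that $r(b)<r(h)$ for the head atom~$h$ and all premises
$b\in R$ of~$\rho$. This is binary level numbering, and the lemma gives the
bound $O(m\log n)$.

\section{Proof of the Main Lemma}\label{sec:mainproof}

The size bound is clear. The program $[C]$ is tight, and its atoms do not
depend on members of~$A$. Every dependency between members of~$A$ in~$\Pi^g$
is a dependency in~$\Pi$, and none of them joins two members of~$R$. Since
every cycle of the dependency graph of~$\Pi$ lies in~$R$, it follows that
$\Pi^g$ is tight. So is $\Pi^g\cup\I$ for any $\I\subseteq A$.

Let $M'$ be a stable model of $\Pi^g\cup\I$, and let $M=M'\cap A$. The set
$M'\setminus A$ is a supported model of~$[C]$, that is, a run. The set~$M$
is a model of $\Pi\cup\I$, because the basic rules that were changed are
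enforced by constraints~(\ref{closure}). For each $a\in M$, choose a rule of
$\Pi^g\cup\I$ that supports~$a$ in~$M'$, and let $\rho_a$ be the member of
$\Pi\cup\I$ from which it originates. Then $\rho_a$ supports~$a$ in~$M$.
Suppose that the dependency graph of the rules~$\rho_a$ has a simple cycle.
It lies in~$R$ and involves no facts. The rules along this cycle form a
selection that is not tight, although the run satisfies their guards. This
contradicts soundness. By Proposition~\ref{fages}, $M$ is a stable model of
$\Pi\cup\I$.

Conversely, let $M$ be a stable model of $\Pi\cup\I$, and choose rules
$\rho_a$ as in Proposition~\ref{fages}. Those of them that belong to~$\Pi$
and have $a\in R$ form a tight selection. Let $M'$ be the union of~$M$ and a
run that satisfies their guards. If $M'$ satisfies the body of a changed
rule then $M$ satisfies the original body, so that $M'$ is a model of
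$\Pi^g\cup\I$. Each $a\in M$ is supported in~$M'$ by $\rho_a$ or by its
changed version, and the members of the run are supported by rules of~$[C]$.
Thus $M'$ is a supported model of a tight program, and it is stable.

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}

Identify the set~$R$ of recursive atoms with $\{1,\dots,n\}$, and let
$L=\lceil\log(n+1)\rceil$. We may assume that $k\le L$, because the bound
for $k=L$ implies the bound for larger~$k$. Let $w=\lceil L/k\rceil$. Then
\[
L\le kw\le2L,\qquad 2^w\le2(2n)^{1/k}\le4n^{1/k}.
\]
We view a $kw$-bit number as a sequence of $k$ digits in base~$2^w$.

A \emph{slot} is a pair $(h,j)$ with $h\in R$ and $1\le j\le\ell_h$; there
are $q$ slots. The inputs of the circuit~$C$ include an $L$-bit \emph{rank}
$r(h)$ for every $h\in R$. They also include, for every slot, a $kw$-bit
\emph{pointer} $p(h,j)$ and an $L$-bit \emph{value} $y(h,j)$. The circuit
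accepts when
\begin{itemize}
\item[(i)] $y(h,j)<r(h)$ for all slots, and
\item[(ii)] the pairs $(h,r(h))$ and $(p(h,j),y(h,j))$, taken together, pass
the test from Proposition~\ref{sort}(a).
\end{itemize}
It also contains a decoder for each digit of each pointer. Since
$n\le q\le n^2$, tests (i) and~(ii) have size $O(q\log^2n)$. The decoders
have total size $O(qk\,n^{1/k})$.

Let $\rho$ be a rule with the head atom $h\in R$ and with the premises
$b_1,\dots,b_s$ in~$R$. Its guard is the conjunction of the $ks$ decoder
outputs which say that, for $j=1,\dots,s$, each digit of $p(h,j)$ equals the
corresponding digit of~$b_j$. The guards have total length at most~$km$.

If a run satisfies $g(\rho)$ then $p(h,j)=b_j$. By (ii) and~(i),
$r(b_j)=y(h,j)<r(h)$. So ranks decrease along the dependencies of such
rules, which proves soundness.

To prove completeness, take a tight selection. Assign the ranks $1,\dots,n$
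to the members of~$R$ so that the head atom of each selected rule has a
higher rank than its premises in~$R$. For a selected rule as above, set
$p(h,j)=b_j$ and $y(h,j)=r(b_j)$. In all other slots, set both the pointer
and the value to~0. Condition~(i) holds, and by Proposition~\ref{sort} the
remaining inputs can be chosen so that (ii) holds too.

The first assertion of the theorem now follows from the Main Lemma. For the
second, take $k=\lceil1/\eps\rceil$.

\section{Proof of Theorem~\ref{thm2}}\label{sec:p2}

\subsection{The upper bounds}

The construction of Section~\ref{sec:p1} remains valid if we take $R=A$ and
give $\ell$ slots to every atom. Then $C$ does not depend on the program,
and we obtain a modular translation with $\Pi_0=[C]$. If $m\ge n\log^2n$,
take $k=\lceil\log n/\log(m/n)\rceil$. Then $n^{1/k}\le m/n$, and the cost
is $O(km)$, as required. If $m=O(n)$, use binary level numbering, with the
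comparisons for a rule~$\rho$ placed in $T(\rho)$.

\subsection{The lower bound}

The proof is a counting argument in the spirit of the cell sampling method
for data structures \citep{sie04,lar12}. We show that a Hamiltonian path can
be reconstructed from a small amount of information about the shared atoms.

Let $N=n-1$ and $A=\{a_0,\dots,a_N\}$, where $n\ge4$. An \emph{arc} is a
pair $e=(u,v)$ of distinct members of $\{0,\dots,N\}$ with $v\ne0$. We
identify it with the rule $a_v\ar a_u$. There are $N^2\ge m$ arcs. For a
set~$F$ of arcs, the only stable model of $F\cup\{a_0\}$ consists of the
atoms~$a_v$ such that $v$ is reachable from~0 in~$F$.

Take a modular translation whose cost is at most $\lambda m$ on all programs
with $m$ rules. Write $T^*(F)$ for
$\{a_0\}\cup\Pi_0\cup\bigcup_{e\in F}T(e)$. This program is tight, so that
\begin{equation}\label{reach}
\begin{array}{c}
\text{$T^*(F)$ has a supported model containing $A$}\\
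\text{iff all vertices are reachable from 0 in $F$.}
\end{array}
\end{equation}
No $T(e)$ is empty, because every arc affects the stable model of some
program. Hence $\lambda\ge1$. By averaging over all sets of $m$ arcs, we see
that the mean of $\|T(e)\|$ is at most~$\lambda$. Let $\Sigma$ be the set of
shared atoms, $s=|\Sigma|$, and $\tau=\lceil2\lambda N\rceil$. Then
\begin{equation}\label{params}
s\le\lambda m+n\le2\lambda m,\qquad \lambda n\le\tau\le3\lambda N.
\end{equation}
Let $\Sigma_e$ be the set of shared atoms that occur in $T(e)$, so that
$|\Sigma_e|\le\|T(e)\|$.

By a \emph{path} we mean one of the $N!$ Hamiltonian paths that start at~0.
For every path~$P$, fix a supported model $M_P\supseteq A$ of $T^*(P)$. Each
arc belongs to the fraction $1/N$ of all paths. By Markov's inequality, at
least $N!/2$ paths satisfy
\begin{equation}\label{light}
\sum_{e\in P}|\Sigma_e|\le\tau.
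\end{equation}

Choose a subset $\theta(e)$ of $\Sigma_e$ for each arc~$e$, uniformly and
independently. Call a path~$P$ \emph{good} if it satisfies~(\ref{light})
and, for every $e\in P$, $\theta(e)$ is the set of shared atoms supported
in~$M_P$ by rules of $T(e)$. A path satisfying~(\ref{light}) is good with
probability at least~$2^{-\tau}$. We can therefore fix~$\theta$ so that
there are at least $2^{-\tau}N!/2$ good paths.

The \emph{signature} of a good path~$P$ is the triple $(X,X^+,Y)$, where
\[
X=\bigcup_{e\in P}\Sigma_e,\qquad X^+=X\cap M_P,\qquad
Y=\bigcup_{e\in P}\theta(e).
\]
Since $Y\subseteq X^+\subseteq X\subseteq\Sigma$ and $|X|\le\tau$, there are
at most $3^\tau\binom{s+\tau}{\tau}$ signatures. Fix one of them. Let
$\mathcal P$ be the set of good paths with this signature, and let $E$ be
the union of these paths.

\begin{lemma}\label{mix}
If $F\subseteq E$ and $\bigcup_{e\in F}\theta(e)=Y$, then all vertices are
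reachable from~0 in~$F$.
\end{lemma}

\begin{proof}
Take $P_0\in\mathcal P$, and let $W=M_{P_0}\cap\Sigma$. For each $e\in F$,
take a path $P(e)\in\mathcal P$ containing~$e$. Let $W_e$ be the set of
atoms of $T(e)$ that belong to $M_{P(e)}$ and are not shared. We show that
$M=W\cup\bigcup_{e\in F}W_e$ is a supported model of $T^*(F)$. Since
$A\subseteq M$, the lemma will follow by~(\ref{reach}).

On the atoms of $\Pi_0\cup\{a_0\}$, $M$ agrees with $M_{P_0}$. On the atoms
of $T(e)$ it agrees with $M_{P(e)}$, because $\Sigma_e\subseteq X$ and both
$W$ and $M_{P(e)}$ intersect~$X$ in~$X^+$. Hence $M$ is a model of $T^*(F)$,
and $T(e)$ supports the same atoms in~$M$ as in $M_{P(e)}$. These are the
members of $W_e\cup\theta(e)$.

It remains to consider an atom in~$W$. In $M_{P_0}$ it is supported either
by a rule of $\Pi_0\cup\{a_0\}$ or by a rule of some $T(e)$ with $e\in P_0$.
In the first case the same rule supports it in~$M$. In the second case it
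belongs to~$Y$, and hence to $\theta(e')$ for some $e'\in F$.
\end{proof}

\begin{lemma}\label{few}
$|\mathcal P|\le2^\tau$.
\end{lemma}

\begin{proof}
Let $P\in\mathcal P$ visit the vertices in the order $v_0,\dots,v_N$. For
$1\le i\le N$, say that an arc \emph{crosses}~$i$ if it goes from
$\{v_0,\dots,v_{i-1}\}$ to $\{v_i,\dots,v_N\}$. If we remove from~$E$ all
arcs that cross~$i$, then $v_i$ becomes unreachable. By Lemma~\ref{mix},
there is an atom $y_i\in Y$ such that every $e\in E$ with $y_i\in\theta(e)$
crosses~$i$. Some arc~$e$ of~$P$ has $y_i\in\theta(e)$, and it can only be
$(v_{i-1},v_i)$.

Let $Z=\{y_1,\dots,y_N\}$. The graph
$\{e\in E:\theta(e)\cap Z\ne\emptyset\}$ contains~$P$, and all its arcs go
forward along~$P$. So $P$ is its only Hamiltonian path. Thus $P$ is
determined by a subset~$Z$ of~$Y$, and $|Y|\le\tau$.
\end{proof}

Counting the good paths and using~(\ref{params}), we get
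\[
\frac{N!}{2}\le2^\tau\cdot3^\tau\binom{s+\tau}{\tau}\cdot2^\tau
\le\Bigl(12\ee\bigl(1+\tfrac{s}{\tau}\bigr)\Bigr)^{\tau}
\le\Bigl(\frac{100m}{n}\Bigr)^{3\lambda N}.
\]
Taking logarithms gives $\lambda=\Omega(\log n/\log(2m/n))$.

\section{Proof of Theorem~\ref{thm3}}\label{sec:p3}

\subsection{Order circuits}

Let $G=(R,E)$ be the directed graph of dependencies between distinct
recursive atoms, so that $|E|\le\min(m,n^2)$. An \emph{order circuit}
for~$G$ is a circuit with a node $o(e)$ for each $e\in E$ such that
\begin{itemize}
\item in every run, the edges~$e$ with true $o(e)$ form an acyclic graph,
and
\item for every acyclic $F\subseteq E$, some run contains $o(e)$ for all
$e\in F$.
\end{itemize}

\begin{lemma}\label{order}
If $G$ has an order circuit~$C$, then $\Pi$ is represented by a tight
program of size $O(m+|C|)$.
\end{lemma}

\begin{proof}
If the head atom~$h$ of a rule is one of its premises, let the guard be the
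constant \emph{false}. Otherwise, let it be the conjunction of the nodes
$o(h,b)$ for all premises $b\in R$. This is a guard system, and the Main
Lemma applies.
\end{proof}

We may assume that $\eps\le1$. We may also assume that $n$ exceeds a
constant depending on~$\eps$, since otherwise binary level numbering has
size $O(m)$.

The plan is to compare the ranks at the two ends of most edges using only a
few leading bits, and to use pointers for the remaining edges. For that
purpose we divide~$E$ into parts in which few edges join atoms of nearby
rank.

A \emph{copy graph} of a set $H\subseteq E$ is an undirected multigraph
obtained from~$H$ by forgetting directions and splitting vertices into
copies. Each end of an edge is attached to one copy of the corresponding
vertex. A \emph{$(K,f)$-piece} is a set $H\subseteq E$, together with a copy
graph on $N\le2n$ vertices, such that
\begin{itemize}
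\item[(P1)] $|H|\ge NK\log n$, and
\item[(P2)] whenever these $N$ vertices are partitioned into $K$ nonempty
classes of size at most $2N/K$, at most $|H|/f$ edges have both ends in the
same class.
\end{itemize}
Two vertices are joined by at most two edges, so that (P1) implies $N\ge K$.

\begin{lemma}\label{assemble}
Let $K\ge2$, and let $\beta$ be a power of~2 such that
$\max(200,\log^2n)\le\beta\le n$. If $E$ is partitioned into a set~$E_0$ and
$(K,\beta^3)$-pieces, then $G$ has an order circuit of size
\[
O\Bigl(|E|\Bigl(\log K+\frac{\log n}{\log\beta}\Bigr)
+|E_0|\log n+n\log^2n\Bigr).
\]
Given the partition, a randomized algorithm constructs it in polynomial time
with probability at least $0.9$.
\end{lemma}

\begin{proof}
Identify $R$ with $\{1,\dots,n\}$. The circuit has a rank $r(v)$ as input
for every $v\in R$. Write $u\prec v$ if $(r(u),u)$ precedes $(r(v),v)$
lexicographically. In every run, $o(h,b)$ will imply $b\prec h$, and this
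gives the first property of order circuits. For $(h,b)\in E_0$, let $o(h,b)$
be the comparison $r(b)<r(h)$. For an edge of a piece, $o(h,b)$ is the
disjunction of two tests.

\emph{The first test.} In each piece, the $i$-th copy of~$v$ has the
\emph{key} $(r(v),v,i)$, viewed as a number with $O(\log n)$ bits. The piece
has $K-1$ \emph{thresholds} as additional inputs. The \emph{class} of a copy
is the number of thresholds that do not exceed its key. It is computed in
binary using $O(K\log n)$ gates. By~(P1), this costs $O(|E|)$ gates for all
pieces together. An edge $(h,b)$ passes the first test if the class of its
end at~$b$ is less than the class of its end at~$h$. This takes $O(\log K)$
gates, and it implies $b\prec h$.

\emph{The second test.} Let $\mu$ be the number of edges in all pieces. The
circuit has $s=\lceil\mu/\beta\rceil$ slots. Each slot has two pointers and
two values as inputs. As in Section~\ref{sec:p1}, the circuit accepts only
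if all pairs of a pointer and its value, together with the pairs $(v,r(v))$,
pass the test from Proposition~\ref{sort}(a). Each pointer is decoded into
$k=O(\log n/\log\beta)$ digits in base~$\beta$, and the two values in each
slot are compared. The size of this part is
\[
O\bigl((n+s)\log^2n+sk\beta\bigr)=O(k\mu+n\log^2n).
\]
Assign three slots to each edge, uniformly and independently. An edge
$(h,b)$ passes the second test if, in one of its slots, the pointers are $h$
and~$b$ and the value of the second is less than the value of the first.
This takes $O(k)$ gates, and it implies $r(b)<r(h)$.

We use a standard property of random assignments; compare \citet{ish04}. Say
that the assignment \emph{fails} if, for some $j\le\mu/\beta^3$, some $j$
edges have fewer than $j$ slots between them. The probability of failure is
at most
\[
\sum_{1\le j\le\mu/\beta^3}\binom{\mu}{j}\binom{s}{j}
\Bigl(\frac js\Bigr)^{3j}
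\le\sum_{1\le j\le\mu/\beta^3}\Bigl(\frac{\ee^2\mu j}{s^2}\Bigr)^{j}
\le\sum_{j\ge1}\Bigl(\frac{\ee^2}{\beta}\Bigr)^{j}<0.1.
\]
If the assignment does not fail then, by Hall's theorem, any set of at most
$\mu/\beta^3$ edges can be matched to distinct slots assigned to them.

Assume that it does not fail, and let $F\subseteq E$ be acyclic. Choose
distinct ranks with $r(b)<r(h)$ for all $(h,b)\in F$. In each piece, choose
thresholds that give classes of size $\lfloor N/K\rfloor$ or
$\lceil N/K\rceil$. Every edge of~$F$ whose ends are in different classes
passes the first test. By~(P2), at most $\mu/\beta^3$ edges of the pieces
have both ends in one class. Match them to distinct slots, and write the
endpoints of each edge and their ranks in its slot. Fill the other slots
with zeros. This extends to a run that contains $o(e)$ for all $e\in F$.
\end{proof}

\subsection{The existence bound}

We remove a densest subgraph repeatedly, in the sense used by
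\citet{erd70}. Let
\[
\delta=\eps/2,\qquad \beta=2^{\lceil\sqrt{\log n}\,\rceil},\qquad
K=\bigl\lceil(4\beta^3)^{1/\delta}\bigr\rceil.
\]
Suppose that at least $n^{1+\delta}K\log n$ edges have not yet been placed
in pieces. Write $e(U)$ for the number of those edges with both ends in~$U$.
Choose a nonempty $U\subseteq R$ that maximizes $e(U)/|U|^{1+\delta}$, and
make these $e(U)$ edges a piece with the vertex set~$U$, without splitting.

Comparing $U$ with~$R$ shows that $e(U)\ge|U|^{1+\delta}K\log n$, which
gives~(P1). By maximality, a class of size at most $2|U|/K$ contains at most
$(2/K)^{1+\delta}e(U)$ edges. So $K$ such classes contain at most
$4K^{-\delta}e(U)\le e(U)/\beta^3$ edges, which gives~(P2).

When the process stops, the set $E_0$ of remaining edges has size
$n^{1+\delta+o(1)}$. Both $\log K$ and $\log n/\log\beta$ are
$O(\sqrt{\log n})$. The first assertion of Theorem~\ref{thm3} follows from
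Lemmas \ref{order} and~\ref{assemble}.

\subsection{The algorithm}

To find pieces efficiently, we adapt the random walk argument by which
\citet{aro15} find small sets with many internal edges. Choose
$\delta\le\eps/3$ such that $1/\delta$ is an integer, and let
\begin{gather*}
t=\lceil\log^{1/3}n\rceil,\qquad \beta=2^t,\qquad f=\beta^3,\qquad
\eta=2^{-\lceil\log(2n)/(2t)\rceil},\\
\gamma=128/\eta^2,\qquad K'=\gamma^{1+1/\delta},\qquad K=K'(6f)^{2t}.
\end{gather*}
Both $\log K$ and $\log n/\log\beta$ are $O(\log^{2/3}n)$. By Lemmas
\ref{order} and~\ref{assemble}, it is enough to prove the following.

\begin{lemma}
In any set of at least $n^{1+2\delta}$ edges of~$G$, a $(K,f)$-piece can be
found in polynomial time.
\end{lemma}

\begin{proof}
Let a multigraph have $N_0$ vertices, $\mu$ edges and average degree
$d\ge1$. To \emph{balance} it, set $\Delta=\lceil d\rceil$ and split each
vertex of degree~$x$ into $\lceil x/\Delta\rceil$ copies of degree at
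most~$\Delta$. The resulting number~$N$ of vertices satisfies
$N\le2\mu/\Delta+N_0$, so that
\[
N\le2N_0,\qquad N\Delta\le6\mu.
\]
We start by balancing the given graph. Then $N\le2n$ and
$\Delta/N^\delta\ge n^\delta$. Each round below either finds a piece or
replaces the graph by a smaller balanced graph for which these two
inequalities still hold. Since $K=n^{o(1)}$ and $\mu\ge N\Delta/6$,
condition~(P1) holds in every round.

Let $Q$ be the adjacency matrix, with multiplicities, divided by~$\Delta$.
It is symmetric and nonnegative, and its row sums are at most~1. We write
$\|\cdot\|$ for the Euclidean norm and the corresponding operator norm, so
that $\|Q\|\le1$.

\emph{Case 1: $\tr Q^{2t}<K'$.} We claim that (P2) holds. Otherwise, take a
partition that violates it. Let $x_1,\dots,x_K$ be the characteristic
vectors of its classes, normalized to length~1. If class~$j$ contains
$\mu_j$ edges then $\langle x_j,Qx_j\rangle\ge K\mu_j/(\Delta N)$. So the
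mean of the numbers $\langle x_j,Qx_j\rangle$ is at least $1/(6f)$. The
vectors~$x_j$ are orthonormal, and by convexity
\[
\tr Q^{2t}\ge\sum_j\langle x_j,Q^{2t}x_j\rangle
\ge\sum_j\langle x_j,Qx_j\rangle^{2t}\ge K(6f)^{-2t}=K',
\]
a contradiction. Thus we have found a piece.

\emph{Case 2: $\tr Q^{2t}\ge K'$.} There is a standard basis vector~$p_0$
such that the vectors $p_j=Q^jp_0$ satisfy $\|p_t\|^2\ge K'/N$. These
vectors are nonnegative, $\|p_j\|_1\le1$, and $\|p_j\|$ is nonincreasing
in~$j$. Since $\|p_t\|\ge(2n)^{-1/2}\ge\eta^t$, there is $j$ with
$1\le j\le t$ and $\|p_j\|\ge\eta\|p_{j-1}\|$. The vector
\[
z=p_{j-1}/\|p_{j-1}\|+p_j/\|p_j\|
\]
satisfies $\langle z,Qz\rangle\ge2\eta$, $\|z\|\le2$ and
$\|z\|_1\le2\sqrt{N/K'}$.

Let $U$ be the set of vertices at which $z\ge\eta^2/(16\|z\|_1)$, and let
$z'$ be $z$ with the entries outside~$U$ replaced by~0. Then
\[
|U|\le\frac{16\|z\|_1^2}{\eta^2}\le\frac{64N}{K'\eta^2},\qquad
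\|z-z'\|\le\frac\eta4.
\]
Consequently
\[
\langle z',Qz'\rangle
=\langle z,Qz\rangle-\langle z-z',Q(z+z')\rangle\ge\eta.
\]
As $\|z'\|\le2$, the adjacency matrix of the subgraph induced on~$U$ has
norm at least $\Delta\eta/4$.

From this subgraph, repeatedly delete vertices of degree less than
$\kappa=\Delta\eta^2/64$. Some vertices survive, by an argument of
\citet{hay06}. Indeed, otherwise we could orient each edge away from the
endpoint deleted first. The adjacency matrix would then be $J+J^{\top}$,
where $J$ is nonnegative, has row sums less than~$\kappa$, and has column
sums at most~$\Delta$. Its norm would be less than
$2\sqrt{\kappa\Delta}=\Delta\eta/4$.

Balance the surviving subgraph. The new values of $N$ and~$\Delta$ satisfy
\[
N_{\mathrm{new}}\le N\gamma/K'=N/\gamma^{1/\delta},\qquad
\Delta_{\mathrm{new}}\ge\Delta/\gamma.
\]
So $N$ decreases, and $\Delta/N^\delta$ does not decrease.

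It follows that Case~1 occurs after $O(\log n)$ rounds. Each round involves
only rational numbers of polynomial length and two square roots, and it
takes polynomial time.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{sec:p4}

By Lemma~\ref{order}, it is enough to construct an order circuit of size
$O(n)$. We decompose $G$ recursively, as in algorithms for planar graphs
\citep{fre87}, and use short ranks in small parts.

Fix $\alpha'$ with $\max(\alpha,0)<\alpha'<1$, and a large constant~$N_0$.
We build a binary tree in which each node~$x$ carries a subgraph $G_x$ with
$N_x$ vertices. The root carries~$G$. If $N_x\le N_0$ then $x$ is a leaf.
Otherwise, partition the vertices of~$G_x$ into $U_1$, $U_2$ and a
separator~$S_x$. The children of~$x$ get the vertex sets $U_1\cup S_x$ and
$U_2\cup S_x$. Each edge goes to exactly one child that contains both its
ends. If $N_0$ is large enough then each child has between $N_x/3$ and
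$3N_x/4$ vertices.

Define the \emph{boundary} $D_x$ and the \emph{bag} $W_x$ from the root
down. The boundary of the root is empty. The bag of an inner node~$x$ is
$D_x\cup S_x$, and the bag of a leaf is its whole vertex set. The boundary
of a child~$y$ of~$x$ consists of the vertices of $G_y$ that belong
to~$W_x$.

For every node~$x$ and every $v\in W_x$, the circuit has an input $r_x(v)$
with $\lceil\log(N_x+1)\rceil$ bits. For every child~$y$ of~$x$ it checks,
using Proposition~\ref{sort}(b), that
\begin{equation}\label{consistent}
r_y(u)<r_y(v)\ \text{ implies }\ r_x(u)<r_x(v)\qquad(u,v\in D_y).
\end{equation}
Each edge $(h,b)$ belongs to one leaf~$x$, and $o(h,b)$ is the comparison
$r_x(b)<r_x(h)$.

\begin{lemma}
This circuit is an order circuit for~$G$.
\end{lemma}

\begin{proof}
Given an acyclic set of edges, order the vertices of~$G$ so that $b$
precedes~$h$ for each of its edges $(h,b)$. Let $r_x(v)$ be the position
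of~$v$ within~$W_x$ in this order. This extends to a run in which $o(e)$ is
true for all edges of the set.

Now take any run, and call an edge~$e$ \emph{active} if $o(e)$ is true. We
show, by induction from the leaves, two facts about~$G_x$: it has no cycle
of active edges, and $r_x(v)<r_x(u)$ whenever it has a nonempty walk of
active edges from $u\in W_x$ to $v\in W_x$. For a leaf both are clear. For
an inner node, cut such a walk at each visit to~$S_x$. Every segment lies in
the graph of one child~$y$ and has its ends in $D_y\subseteq W_y$. By the
induction hypothesis and~(\ref{consistent}), $r_x$ is smaller at the end of
the segment than at its beginning. This proves the second fact. It also
excludes cycles that meet~$S_x$. Any other cycle would lie in the graph of
one child.
\end{proof}

\begin{lemma}\label{sum}
If $N_0$ is large enough then $\sum_xN_x^{\alpha'}=O(n)$.
\end{lemma}

\begin{proof}
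Let $\kappa=(4/3)^{1-\alpha'}-1$ and $b=2/\kappa$. We show by induction that
the sum over the subtree of a node with $N$ vertices is at most
$(b+1)N-bN^{\alpha'}$. For a leaf this holds because $N^{\alpha'}\le N$. If
the children have $N_1$ and $N_2$ vertices, then
$N\le N_1+N_2\le N+cN^\alpha$. Since $N_1,N_2\le3N/4$, we also have
$N_1^{\alpha'}+N_2^{\alpha'}\ge(1+\kappa)N^{\alpha'}$. So the sum is at most
\[
N^{\alpha'}+(b+1)(N+cN^\alpha)-b(1+\kappa)N^{\alpha'}.
\]
This gives the required bound when $(b+1)cN^\alpha\le N^{\alpha'}$, which
holds for $N>N_0$.
\end{proof}

It remains to bound the size of the circuit. By Lemma~\ref{sum} there are
$O(n)$ leaves, and each contributes a constant number of ranks and edge
comparisons of constant size. Ranks of separator vertices contribute
$O(\sum_x|S_x|\log N_x)$ inputs. The test~(\ref{consistent}) at~$y$,
together with the ranks $r_y$ on~$D_y$, has size $O(|D_y|\log^2N_y)$.

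Charge each pair $(v,y)$ with $v\in D_y$ to the pair $(v,x)$, where $x$ is
the lowest proper ancestor of~$y$ with $v\in S_x$. A vertex outside a
separator is passed to only one child. So the nodes~$y$ charged to a given
pair $(v,x)$ lie on two descending paths, and there are $O(\log N_x)$ of
them. The total size is therefore
\[
O\Bigl(n+\sum_x|S_x|\log^3N_x\Bigr)
=O\Bigl(n+\sum_xN_x^{\alpha'}\Bigr)=O(n).
\]

\section{Conclusion}

We have shown that making a program tight costs only a constant factor if
its size is polynomially larger than its breadth (Theorem~\ref{thm1}), or if
its dependency graph has small separators (Theorem~\ref{thm4}). For all
programs whose size is polynomially larger than the number of recursive
atoms, the factor $\log n$ can be replaced by $\sqrt{\log n}$
(Theorem~\ref{thm3}). Theorem~\ref{thm2} determines when a modular
translation can have linear cost.

The main open question is whether the factor $\log n$ is needed for sparse
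programs without small separators. Theorem~\ref{thm2} does not answer it,
because it applies only to modular translations. We also do not know whether
the factor $\sqrt{\log n}$ in Theorem~\ref{thm3} can be removed.

Our translations preserve stable models up to hiding the new atoms, which is
the notion of equivalence used in verification. Unlike Janhunen's
translation, they may extend a stable model in several ways. Achieving the
same bounds with a one-to-one correspondence, and measuring the effect of
these translations on solver performance, are topics for future work.

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1990)]{alo90}
Alon, N., Seymour, P., and Thomas, R. 1990.
A separator theorem for nonplanar graphs.
\emph{Journal of the American Mathematical Society} 3, 801--808.

\bibitem[Arora et~al.(2015)]{aro15}
Arora, S., Barak, B., and Steurer, D. 2015.
Subexponential algorithms for unique games and related problems.
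\emph{Journal of the ACM} 62(5).

\bibitem[Asuncion et~al.(2012)]{asu12}
Asuncion, V., Lin, F., Zhang, Y., and Zhou, Y. 2012.
Ordered completion for first-order logic programs on finite structures.
\emph{Artificial Intelligence} 177--179, 1--24.

\bibitem[Ben-Eliyahu and Dechter(1994)]{ben94}
Ben-Eliyahu, R. and Dechter, R. 1994.
Propositional semantics for disjunctive logic programs.
\emph{Annals of Mathematics and Artificial Intelligence} 12, 53--87.

\bibitem[Ben-Sasson et~al.(2013)]{ben13}
Ben-Sasson, E., Chiesa, A., Genkin, D., and Tromer, E. 2013.
Fast reductions from RAMs to delegatable succinct constraint satisfaction
problems. In \emph{Proceedings of ITCS}.

\bibitem[Bene\v{s}(1964)]{ben64}
Bene\v{s}, V.~E. 1964.
Optimal rearrangeable multistage connecting networks.
\emph{Bell System Technical Journal} 43, 1641--1656.

\bibitem[Buhrman et~al.(2002)]{buh02}
Buhrman, H., Miltersen, P.~B., Radhakrishnan, J., and Venkatesh, S. 2002.
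Are bitvectors optimal?
\emph{SIAM Journal on Computing} 31, 1723--1744.

\bibitem[Chen(2010)]{che10}
Chen, J. 2010.
A new SAT encoding of the at-most-one constraint.
In \emph{Proceedings of the Workshop on Constraint Modelling and
Reformulation}.

\bibitem[Clark(1978)]{cla78}
Clark, K. 1978.
Negation as failure.
In \emph{Logic and Data Bases}. Plenum Press, 293--322.

\bibitem[Erdem and Lifschitz(2003)]{erd03}
Erdem, E. and Lifschitz, V. 2003.
Tight logic programs.
\emph{Theory and Practice of Logic Programming} 3, 499--518.

\bibitem[Erd\H{o}s and Simonovits(1970)]{erd70}
Erd\H{o}s, P. and Simonovits, M. 1970.
Some extremal problems in graph theory.
In \emph{Combinatorial Theory and its Applications I}. North-Holland,
377--390.

\bibitem[Fages(1994)]{fag94}
Fages, F. 1994.
Consistency of Clark's completion and existence of stable models.
\emph{Journal of Methods of Logic in Computer Science} 1, 51--60.

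\bibitem[Fandinno et~al.(2024)]{flt24}
Fandinno, J., Lifschitz, V., and Temple, N. 2024.
Locally tight programs.
\emph{Theory and Practice of Logic Programming}.

\bibitem[Frederickson(1987)]{fre87}
Frederickson, G.~N. 1987.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM Journal on Computing} 16, 1004--1022.

\bibitem[Gebser et~al.(2014)]{geb14}
Gebser, M., Janhunen, T., and Rintanen, J. 2014.
Answer set programming as SAT modulo acyclicity.
In \emph{Proceedings of ECAI}, 351--356.

\bibitem[Gurevich and Shelah(1989)]{gur89}
Gurevich, Y. and Shelah, S. 1989.
Nearly linear time.
In \emph{Logic at Botik '89}. Springer, 108--118.

\bibitem[Hayes(2006)]{hay06}
Hayes, T.~P. 2006.
A simple condition implying rapid mixing of single-site dynamics on spin
systems. In \emph{Proceedings of FOCS}.

\bibitem[Hecher(2022)]{hec22}
Hecher, M. 2022.
Treewidth-aware reductions of normal ASP to SAT: Is normal ASP harder than
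SAT after all? \emph{Artificial Intelligence} 304, 103651.

\bibitem[Heuer(2025)]{heu25}
Heuer, J. 2025.
Ordered completion for non-locally tight mini-gringo programs.
Master's thesis, University of Potsdam. arXiv:2504.14252.

\bibitem[Ishai et~al.(2004)]{ish04}
Ishai, Y., Kushilevitz, E., Ostrovsky, R., and Sahai, A. 2004.
Batch codes and their applications.
In \emph{Proceedings of STOC}.

\bibitem[Janhunen(2004)]{jan04}
Janhunen, T. 2004.
Representing normal programs with clauses.
In \emph{Proceedings of ECAI}, 358--362.

\bibitem[Janhunen(2006)]{jan06}
Janhunen, T. 2006.
Some (in)translatability results for normal logic programs and propositional
theories. \emph{Journal of Applied Non-Classical Logics} 16, 35--86.

\bibitem[Janhunen and Niemel\"a(2011)]{jan11}
Janhunen, T. and Niemel\"a, I. 2011.
Compact translations of non-disjunctive answer set programs to propositional
clauses. In \emph{Logic Programming, Knowledge Representation, and
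Nonmonotonic Reasoning}. Springer, 111--130.

\bibitem[Larsen(2012)]{lar12}
Larsen, K.~G. 2012.
Higher cell probe lower bounds for evaluating polynomials.
In \emph{Proceedings of FOCS}.

\bibitem[Lifschitz and Razborov(2006)]{lif06}
Lifschitz, V. and Razborov, A. 2006.
Why are there so many loop formulas?
\emph{ACM Transactions on Computational Logic} 7, 261--268.

\bibitem[Lin and Zhao(2003)]{lin03}
Lin, F. and Zhao, J. 2003.
On tight logic programs and yet another translation from normal logic
programs to propositional logic. In \emph{Proceedings of IJCAI}, 853--858.

\bibitem[Lipton and Tarjan(1979)]{lip79}
Lipton, R.~J. and Tarjan, R.~E. 1979.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics} 36, 177--189.

\bibitem[Niemel\"a(2008)]{nie08}
Niemel\"a, I. 2008.
Stable models and difference logic.
\emph{Annals of Mathematics and Artificial Intelligence} 53, 313--329.

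\bibitem[Rankooh and Janhunen(2022)]{ran22}
Rankooh, M.~F. and Janhunen, T. 2022.
Efficient computation of answer sets via SAT modulo acyclicity and vertex
elimination. In \emph{Proceedings of LPNMR}.

\bibitem[Siegel(2004)]{sie04}
Siegel, A. 2004.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM Journal on Computing} 33, 505--543.

\bibitem[Tseitin(1968)]{tse68}
Tseitin, G.~S. 1968.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic,
Part~II}, 115--125.

\bibitem[Waksman(1968)]{wak68}
Waksman, A. 1968.
A permutation network.
\emph{Journal of the ACM} 15, 159--163.

\bibitem[Wallace(1993)]{wal93}
Wallace, M. 1993.
Tight, consistent, and computable completions for unrestricted logic
programs. \emph{Journal of Logic Programming} 15, 243--273.

\end{thebibliography}

\end{document}
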